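\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}\newcommand{\T}{\mathbf T}
\newcommand{\Oo}{\mathcal O}\newcommand{\mA}{\mathcal A}\newcommand{\mM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\sM}{\mathsf M}\newcommand{\sL}{\mathsf L}\newcommand{\sH}{\mathsf H}\newcommand{\sB}{\mathsf B}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bbm}{\mathbf m}\newcommand{\bl}{\mathbf l}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
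\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Fitt}{Fitt}\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Integral modularity for deformations of Saito-Kurokawa type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2k-2\geq 6$, square-free level $N$ and root number $-1$. Let $p>2k-2$ be a prime at which its residual representation $\rho$ has large image and conductor $N$. We prove that the universal ring for the traces of short crystalline, minimal, symplectic representations with residual semisimplification $\chi^{k-2}\oplus\rho\oplus\chi^{k-1}$ is the paramodular Hecke algebra $\T$. The isomorphism is integral. It requires no hypothesis on Selmer groups, ordinarity or $L$-values, and no congruent non-lift. The Fontaine--Mazur conjecture for these representations follows. We also show that the conormal module of the Saito-Kurokawa ideal of $\T$ is the tensor product of the dual central and near-central Selmer groups, and we determine when $\T$ is a complete intersection.
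\end{abstract}
\maketitle

\section{Introduction}

Congruences between lifts and cusp forms of general type have long been used to construct Selmer classes. In the opposite direction one may ask whether every Galois deformation that these classes allow is automorphic. For $\GL_2$ this is the subject of the work of Skinner and Wiles \cite{SW}; see \cite{DT} for recent progress, and \cite{BK13,WWE} for integral statements. For unitary groups there is the theorem of Allen, Newton and Thorne \cite{ANT}, in which each residual constituent has to be conjugate self-dual.

Motivated by abelian surfaces with rational torsion, Berger and Klosin \cite{BK} took up the question for residual representations of \emph{Saito-Kurokawa type},
$$\chi^{k-2}\oplus\rho\oplus\chi^{k-1}.$$
Here $\chi$ is the mod $p$ cyclotomic character and $\rho$ comes from a newform $f$ of weight $2k-2$. Duality exchanges the two characters, and their ratio is cyclotomic. This case therefore lies outside \cite{ANT}, and also outside the lifting theorems of \cite{BCGP}, which need large residual image. Two integers govern it:
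$$a=\dim H^1_f(\Q,\rho(1-k)),\qquad b=\dim H^1_f(\Q,\rho(2-k)).$$
In cohomological weight, \cite[Theorem 10.2]{BK} proves $R^{\rm red}=\T$ in level one for even $k>9$. It assumes that $a=b=1$, that $f$ is ordinary, that the deformation ring of $\rho$ is a discrete valuation ring, and that certain auxiliary $L$-values are units. The last condition supplies a congruence between the lift of $f$ and a non-lift, by work of Brown \cite{Br}; see also Katsurada \cite{Kats}. The later extensions \cite{Hua,Ak} of this method also rest on bounds for Selmer groups.

In this article we prove $R=\T$ with none of these assumptions, and without passing to the reduced quotient. Let $k\geq4$ and let $f$ have square-free level $N$ and root number $-1$. Let $p>2k-2$ be prime to $N$, and suppose that $\rho$ is ramified at every $\ell\mid N$ and that its image contains $\SL_2(\F_p)$. Let $\T$ be the Hecke algebra of weight $k$ and paramodular level $N$, localized at the Saito-Kurokawa lift of $f$. Theorem \ref{main} says that the trace of every short crystalline, minimal, symplectic representation of Saito-Kurokawa type, over any coefficient ring, is a specialization of $\T$. In particular all such representations over $\ov\Q_p$ are modular (Corollary \ref{FM}).

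The proof also describes $\T$ (Theorem \ref{structure}). Let $J$ be the annihilator of the Saito-Kurokawa lifts, let $\Lambda=\T/J$, and let $\T^{\rm ns}$ be the quotient of $\T$ that acts on non-lifts. Let $X$ and $Y$ be the dual Selmer groups over $\Lambda$ for the twists $1-k$ and $2-k$. Then
$$J/J^2\cong X\otimes_\Lambda Y,\qquad \T^{\rm ns}/J\T^{\rm ns}\cong\Lambda/\Fitt_\Lambda(X).$$
So $J$ needs exactly $ab$ generators, and there are at least $ab$ congruent non-lifts. If $a>0$, then $\T$ is a complete intersection precisely when $b=1$. In this sense the Hecke algebra detects the central Selmer group of $f$. For $a>0$ and $b>1$ neither a principal reducibility ideal nor the numerical criterion of Wiles is available.

We now describe the method. Taylor--Wiles primes do not kill the dual Selmer groups in the directions counted by $a$ and $b$. We use them instead to make the obstructions \emph{generic}. The patched ring then becomes a quotient of the $\mathbf G_m$-invariants of
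$$\Oo[[t,x_1,\dots,x_a,y_1,\dots,y_b]]/(\sM x,\ \sL y),$$
where, to first order, $\sM$ is a generic matrix and $\sL$ is a generic alternating matrix. This ring of invariants is reduced and Cohen--Macaulay, and for $a>0$ it has two components. One consists of Saito-Kurokawa lifts. The main point is to show that the other is automorphic although no non-lift is given. For this we allow ramification at one more prime, in a way that excludes all lifts, and compare the two levels modulo $p$. A dimension count then shows that the missing component has to be present (Proposition \ref{force}).

Several ingredients have known ancestors. The graded rings of section \ref{defs} are a version of the adapted representations of Bella\"iche and Chenevier \cite{BC}. Deforming a Saito-Kurokawa lift into forms of general type is an idea of Skinner and Urban \cite{SU}, who vary the weight. The comparison of two levels modulo $p$ is modelled on Taylor \cite{Tay}, and the use of parahoric level at auxiliary primes follows Thorne \cite{Th}.

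Our results have limits. They do not cover $k=2$, so they prove no new case of the Paramodular Conjecture. Nor do they cover $k=3$ or root number $+1$. Our image hypothesis is stronger than the absolute irreducibility assumed in \cite{BK}. We use Arthur's classification for $\GSp_4$ in the form given in \cite{GT}.

Sections \ref{sel} and \ref{defs} introduce the Selmer groups and the deformation rings, and section \ref{aux} constructs the auxiliary primes. Section \ref{forms} contains the automorphic input and section \ref{alg} the commutative algebra. We patch in section \ref{patch} and prove the main theorems in section \ref{mod}.

\section{Selmer groups}\label{sel}

We write $G=G_\Q$, and $G_S$ for its maximal quotient unramified outside $S\cup\{\infty\}$. We write $\epsilon$ for the cyclotomic character, taken to have weight $1$, and $\iota_\ell$ for a generator of the pro-$p$ tame inertia at $\ell$. The following is assumed throughout.

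\begin{assumption}\label{ass}
The newform $f\in S_{2k-2}(\Gamma_0(N))$ has root number $-1$, with $k\geq4$ and $N$ square-free. The prime $p>2k-2$ does not divide $N$. The residual representation $\rho:G\to\GL_2(\F)$ of $f$ is ramified at every $\ell\mid N$, and its image contains $\SL_2(\F_p)$.
\end{assumption}

Thus $p\geq7$. Put $\Oo=W(\F)$ and $\Sigma=\{\ell\mid Np\}$. We twist all representations by $\epsilon^{2-k}$, and set
$$\ov V=\rho(2-k),\qquad \ov\tau=1\oplus\chi,\qquad \ov U=\Hom(\ov\tau,\ov V)=\ov V(-1)\oplus\ov V.$$
For an $\F[G]$-module $W$ put $W^*=\Hom(W,\F(1))$. Since $\det\ov V=\chi$, the wedge product identifies $\ov U^*$ with $\ov V(1)\oplus\ov V$.

We call a finite $G_{\Q_p}$-module $W$ \emph{short crystalline} if $W(k-2)$ is Fontaine--Laffaille with weights in $[0,2k-3]$. We use the same term for inverse limits of such modules. This class is stable under subquotients, direct sums and $W\mapsto W^\vee(1)$. Its $\mathrm{Ext}^1$ is computed by a two-term complex, and so is right exact in each variable \cite[\S2.4.1]{CHT}.

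Let $V$ and $\tau$ be short crystalline lifts of $\ov V$ and $\ov\tau$ to a local ring $B$. Suppose that for $\ell\mid N$ the lift $\tau$ is unramified and $V(\iota_\ell)$ is a transvection. Put $U=\Hom(\tau,V)$. For a $B$-module $Z$ of finite length, let $\Sel(U\otimes Z)$ consist of the classes that are unramified at all $\ell\neq p$ and define short crystalline extensions at $p$. We use the same notation for the summands of $U$. A short exact sequence of modules $Z$ gives an exact sequence of modules with local conditions in the sense of \cite{MS}. At $p$ this follows from the properties above. At $\ell\mid N$ it holds because $Z\mapsto(U\otimes Z)^{I_\ell}$ is exact. At the other primes where our lifts will ramify, $\ov U$ has no local cohomology.

We have $\Sel(\ov V(-1))=H^1_f(\Q,\rho(1-k))$ and $\Sel(\ov V)=H^1_f(\Q,\rho(2-k))$. Fix bases $\bx_1,\dots,\bx_a$ and $\by_1,\dots,\by_b$ of these groups.

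\begin{lemma}\label{dual}
The dual Selmer group of $\ov V(-1)$ has dimension $a$. That of $\ov V$ is $\Sel(\ov V)$.
\end{lemma}
\begin{proof}
Both $k-2$ and $k-1$ lie strictly between the weights $0$ and $2k-3$ of $\rho$. So in both cases the condition at $p$ has dimension $1+h^0$. As $\rho$ is odd, the Greenberg--Wiles formula gives the first claim. The condition at $p$ for $\ov V$ has half the dimension of $H^1(\Q_p,\ov V)$. It is isotropic, because right exactness makes Yoneda products of short crystalline extensions vanish. The unramified conditions are also their own annihilators.
\end{proof}

Fix a basis $\bx'_1,\dots,\bx'_a\in H^1(G_\Sigma,\ov V(1))$ of the first dual Selmer group.

\begin{lemma}\label{K2}
Let $S\ni p$ be finite. A class in $H^2(G_S,\F(-1))$ that is locally trivial at $S$ is zero, and
$$H^1(G_S,\F(-1))\to H^1(\Q_p,\F(-1))\oplus\bigoplus_{\ell\in S\setminus\{p\}}H^1(\Q_\ell,\F(-1))/H^1_{\rm ur}$$
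is bijective. For $i=0,\pm1$, a class in $H^1(G_{\{p\}},\F(i))$ that is short crystalline is zero.
\end{lemma}
\begin{proof}
By \cite{Tate} we have $H^2(G_{\{p\}},\F(2))=K_2(\Z[1/p])\otimes\F=0$. The Euler characteristic formula then gives $H^1(G_{\{p\}},\F(2))=0$. The first two claims follow by Poitou--Tate duality. A short crystalline class is trivial at $p$ if $i=-1$, unramified if $i=0$, and the Kummer class of a local unit if $i=1$. This gives the last claim.
\end{proof}

Let $K\supset\Q(\mu_p)$ be the splitting field of $\ov V$. By Dickson's theorem a conjugate of $\ov V(G)$ lies between $\SL_2(\F')$ and $\ov\F^\times\GL_2(\F')$ for some $\F'$. So $\ov V(G)$ contains $\gamma^2/\det\gamma$ along with $\gamma$, and hence contains the scalars $\F_p^\times$. All our representations factor through the Galois group over $\Q$ of the maximal pro-$p$ extension of $K$. By Schur--Zassenhaus this group has an abelian subgroup $H_0=\langle\delta,\gamma_0\rangle$, of order prime to $p$, with
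$$\ov V(\delta)=2,\qquad \ov V(\gamma_0)=\diag(2,1/2).$$
The element $\gamma_0$ acts trivially on $\mu_{p^\infty}$. We represent $\bx_i,\by_j,\bx_i'$ by the unique cocycles that vanish on $H_0$.

\begin{lemma}\label{indep}
The image of $(\bx,\by,\bx'):G_K\to\ov V(-1)^a\oplus\ov V^b\oplus\ov V(1)^a$ is the product of its three projections, and it spans the target over $\F$.
\end{lemma}
\begin{proof}
The image is $G$-stable, and $\delta$ acts on the three summands by the distinct elements $1/2,2,8$ of $\F_p$. If the span were proper, a non-zero class would vanish on $G_K$. But $H^1(\Gal(K/\Q),\ov V(i))=0$, because the central element $-1$ acts as $-1$.
\end{proof}

\section{Deformations}\label{defs}

We take a symplectic basis with $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$, and put $\ov\sigma=1\oplus\ov V\oplus\chi:G\to\GSp_4(\F)$. A \emph{coefficient ring} is a complete Noetherian local $\Oo$-algebra with finite residue field. A prime $q\notin\Sigma$ is \emph{auxiliary} if $\Frob_q=\gamma_0$ on $K$, for a suitable choice of decomposition group. Then $q\equiv1\pmod p$.

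Let $\sigma:G\to\GSp_4(A)$ have multiplier $\epsilon$ and residual semisimplification $\ov\sigma$. At an auxiliary prime $q$, the restriction $\sigma|_{G_{\Q_q}}$ decomposes according to the residual eigenvalues $2,1/2,1$ of Frobenius. It is the sum of two characters and a symplectic summand of rank two, which we call the \emph{block} at $q$.

\begin{definition}
Let $Q$ be a finite set of auxiliary primes and let $v\notin Q$ be auxiliary. We say that $\sigma$ has \emph{type} $(Q,v)$ if:
\begin{itemize}
\item it is short crystalline at $p$ and unramified outside $\Sigma\cup Q\cup\{v\}$;
\item for $\ell\mid N$, the $2\times2$ minors of $\sigma(\iota_\ell)-1$ vanish;
\item at $q\in Q$ the block is unramified, and at $v$ the two characters are unramified.
\end{itemize}
It has \emph{type} $Q$ if in addition it is unramified at $v$. It is \emph{minimal} if it has type $\emptyset$.
\end{definition}

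Fix $g_1\in G$ with $\ov\sigma_{23}(g_1)=1$. A lift of $\ov\sigma$ is \emph{adapted} if $\sigma(H_0)$ is diagonal and $\sigma_{23}(g_1)=1$. Let $\mA_Q^v$ and $\mA_Q$ be the universal rings for adapted lifts of $\ov\sigma$ of type $(Q,v)$ and of type $Q$. Conjugation by $\diag(\lambda,1,1,\lambda^{-1})$ fixes $\ov\sigma$ and preserves all the conditions. So each of these rings is the product $\mA=\prod_{j\in\Z}\mA_j$ of its weight spaces. The entry $\sigma_{ij}(g)$ has weight $\omega_i-\omega_j$, where $\omega=(1,0,0,-1)$. We define
$$R=(\mA_\emptyset)_0.$$
The next lemma shows that $R$ is the universal ring for traces of minimal representations. It covers non-semisimple reductions, such as those used in \cite{BK}.

\begin{lemma}\label{traces}
Let $\mA$ be $\mA_Q^v$ or $\mA_Q$.
\begin{itemize}
\item[(i)] The ring $\mA_0$ is topologically generated over $\Oo$ by traces.
\item[(ii)] Let $\sigma:G\to\GSp_4(A)$ be of the corresponding type. Then there is a homomorphism $\bigoplus_j\mA_j\to A$, continuous on $\mA_0$, that takes the universal representation to a conjugate of $\sigma$.
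\end{itemize}
\end{lemma}
\begin{proof}
(i) The four characters of $H_0$ in $\ov\sigma$ are distinct, so the diagonal idempotents lie in $\sigma(\Oo[H_0])$. Hence each \emph{cycle} $\sigma_{i_1i_2}(\gamma_1)\sigma_{i_2i_3}(\gamma_2)\cdots\sigma_{i_ri_1}(\gamma_r)$ is a combination of traces. We have $\sigma_{23}(g_1)=1$, and some cycle $\sigma_{23}(g_1)\sigma_{32}(\gamma)$ is a unit. So we need not distinguish the indices $2$ and $3$. A monomial of weight zero in the entries is a product of monomials whose factors have weights $(0)$, $(1,-1)$, $(2,-2)$ or $\pm(2,-1,-1)$. The relation $\sigma_{ij}(g)=\pm\epsilon(g)\sigma_{5-j,5-i}(g^{-1})$ turns each of these into a cycle.

(ii) Conjugate $\sigma$ so that $\sigma(H_0)$ is diagonal, with the characters in the same order as for $\ov\sigma$, and so that $\sigma_{23}(g_1)=1$. This is possible because cycles are determined by traces, and so reduce to the cycles of $\ov\sigma$. Let $B\subset A[T^{\pm1}]$ be the graded $A$-algebra generated by the elements $T^{\omega_i-\omega_j}\sigma_{ij}(g)$. Then $B_0=A$, and $B_jB_{-j}\subset\fm_A$ for $j\neq0$. Complete $B$ at $\fm_A+\sum_{j\neq0}B_j$. The generators define an adapted lift of $\ov\sigma$ over the completion. It has the required type, since $B^4$ embeds in a sum of copies of $\sigma$. The classifying map is graded. Now put $T=1$.
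\end{proof}

Project $e_1,e_4$ to the block at $v$. In the resulting basis, $\iota_v$ and a fixed Frobenius lift have matrices $\Theta,\Phi\in\GL_2(\mA_Q^v)$. We write their traceless parts as
\begin{equation}\label{block}
\begin{pmatrix}s&w\\ z&-s\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}u&\varphi\\ \varphi'&-u\end{pmatrix}.
\end{equation}
Here $s,u$ have weight $0$, while $w,\varphi$ have weight $2$ and $z,\varphi'$ have weight $-2$. Since $\det\Theta=1$, we have $\mA_Q=\mA_Q^v/(z,s,w)$.

Put $\fh=\ad^0\ov V\oplus\ad^0\ov\tau$, so that $\mathfrak{sp}_4=\ov U\oplus\fh$. The tangent space of $\mA_Q^v/p$ is $\Sel(\ov U)\oplus\ft$, where $\ft=\ft_V\oplus\ft_\tau\subset H^1(G,\fh)$. The space $\ft_V$ is the usual tangent space of $\ov V$, minimal outside $Q$. By Lemma \ref{K2}, evaluation at $\iota_v$ is injective on $\ft_\tau$. Therefore $\mA_Q^v$ is topologically generated by:
\begin{itemize}
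\item elements $x_i$ of weight $1$ and $y_j$ of weight $-1$, dual to the $\bx_i$ and $\by_j$;
\item elements $t_i$ of weight $0$ that are coordinates on $\ft_V$ and vanish on $\ft_\tau$;
\item the elements $z,s,w$.
\end{itemize}

Let $J=(x_iy_j)\subset R$. Then $\Lambda=R/J$ is the minimal short crystalline deformation ring of $\ov V$ with determinant $\epsilon$. Over it the universal representation is $1\oplus V_\Lambda\oplus\epsilon$. Put
$$X=(\mA_\emptyset)_1\otimes_R\Lambda,\qquad Y=(\mA_\emptyset)_{-1}\otimes_R\Lambda.$$
By considering lifts to $\Lambda\oplus Z$ we find
$$\Hom_\Lambda(X,Z)=\Sel(V_\Lambda(-1)\otimes Z),\qquad \Hom_\Lambda(Y,Z)=\Sel(V_\Lambda\otimes Z).$$
So $X$ and $Y$ are the dual Selmer groups of the introduction. Kato proved that the Bloch--Kato Selmer group of a newform is finite at each critical twist other than the central one \cite[Theorem 14.2]{Kato}. By the comparison of local conditions in \cite[\S2]{BK}, this gives
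\begin{equation}\label{kato}
X_\fp=0\quad\text{if $\fp$ is the prime of $\Lambda$ attached to a newform of weight $2k-2$.}
\end{equation}

\section{Auxiliary primes}\label{aux}

\subsection{A trilinear form}
Each $t\in\ft$ deforms $\ov V$ and $\ov\tau$ to first order, and so gives a self-extension of $\ov U$. Its Cassels--Tate pairing \cite[\S1.2 and \S3]{MS} defines
$$\langle t,e,\xi\rangle\in\F\qquad(e\in\Sel(\ov U),\ \xi\text{ in the dual Selmer group}).$$
The pairing is natural in the exact sequence, and its left kernel consists of the Selmer classes that lift. In particular the form is trilinear. It does not change when $Q$ is enlarged.

\begin{lemma}\label{rel}
For each $\xi$, view $\langle\cdot,\cdot,\xi\rangle$ as a bilinear form in the variables $(t,z,s,w)$ and $(x,y)$. It vanishes in $\mA_Q^v/\big((x,y)^2+(p,\fm^2)(x,y)\big)$.
\end{lemma}
\begin{proof}
Let $B=\mA^v_Q/(x,y,p,\fm^2)$ and $Z=(x,y)/(x,y)^2\otimes B$, and put $\ov Z=Z\otimes_B\F$. Over $B$ the universal representation is a sum $V\oplus\tau$. The off-diagonal entries give a class in $\Sel(U\otimes Z)$ that lifts the tautological class in $\Sel(\ov U)\otimes\ov Z$. Apply naturality to the surjection $B\otimes_\F\ov Z\to Z$.
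\end{proof}

We have $H^1(\Gal(K/\Q),\fh)=0$ by \cite[Lemma 2.48]{DDT}. So we can fix a finite set $\Sigma_1\supset\Sigma$ such that no non-zero class in $H^1(G_{\Sigma_1},\fh)$ is locally trivial at $\Sigma_1$. Let $K_1/K$ be the maximal elementary abelian $p$-extension unramified outside $\Sigma_1$, and define $K_2/K_1$ in the same way. For $g,g'\in G_K$, say that $q\notin\Sigma_1$ \emph{belongs to} $(g,g')$ if $\Frob_q=\gamma_0[g,g']$ on $K_2$. Such a prime is auxiliary. For every $n$, infinitely many primes $q\equiv1\pmod{p^n}$ belong to $(g,g')$.

\begin{lemma}\label{formula}
Let $q$ belong to $(g,g')$. Suppose either that $q\in Q$ and $h=h_V:=\diag(1,-1)\in\ad^0\ov V$, or that $q=v$ and $h\in\ad^0\ov\tau$. Then there is a class $t$, in $\ft_V$ or $\ft_\tau$ respectively, with $t(\iota_q)=h$ and
$$\langle t,e,\xi\rangle=c\,\big(\langle he(g),\xi(g')\rangle-\langle he(g'),\xi(g)\rangle\big).$$
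Here $c\neq0$ is independent of $e$ and $\xi$.
\end{lemma}
\begin{proof}
The decomposition group at $q$ in $\Gal(K_1/\Q)$ has order prime to $p$. So every class in $H^1(G_{\Sigma_1},\fh^*)$ is trivial at $q$. By Poitou--Tate there is a class $t$ with $t(\iota_q)=h$ that is trivial at $\Sigma_1$ and unramified outside $q$.

The action of $\fh$ on $\ov U$ gives a cocycle $e\cup\xi$ with values in $\fh^*$. For $\ell\in\Sigma_1$, the elements of $H^0(\Q_\ell,\fh)$ preserve the local condition on $e$. Hence $e\cup\xi$ is trivial at $\ell$, by local duality. By the choice of $\Sigma_1$ and global duality, $e\cup\xi=d\gamma$ for a cochain $\gamma$ on $G_{\Sigma_1}$. This cochain factors through $\Gal(K_2/\Q)$. The definition of the pairing now reads
$$\pm\langle t,e,\xi\rangle=\sum_\ell{\rm inv}_\ell(f_\ell\cup\xi+t\cup\gamma),$$
where $df_\ell=t\cup e$ and $f_\ell$ describes a local lift of $e$ that satisfies the local condition.

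For $\ell\in\Sigma_1$, write $t=dh_\ell$ and take $f_\ell=h_\ell\cup e$. The term is then the invariant of $d(h_\ell\cup\gamma)$, which is zero. For $\ell\notin\Sigma_1\cup\{q\}$ everything is unramified and the term is again zero. On $G_{\Q_q}$ the cocycles $e$ and $\xi$ vanish. So we may take $f_q=0$, and $\gamma$ restricts to an unramified cocycle. The remaining term is a non-zero multiple of $\gamma(\Frob_q)(h)$. As $\gamma_0$ fixes $h$ and has order prime to $p$, this equals $\gamma([g,g'])(h)$. Finally $d\gamma=e\cup\xi$ gives $\gamma([g,g'])=e(g')\xi(g)-e(g)\xi(g')$.
\end{proof}

\subsection{The choice of primes}
We now fix $v$ for the rest of the paper. If $ab=0$, let $v$ belong to $(1,1)$. Otherwise Lemma \ref{indep} provides $g_v,g'_v\in G_K$ such that
\begin{equation}\label{choice}
\begin{gathered}
\bx_i(g_v')=\bx_i'(g_v')=0\quad\text{for all $i$},\\
\bx_1(g_v)\wedge\by_1(g_v')\ne0,\qquad \bx_1'(g_v)\wedge\by_1(g_v')\ne0,\qquad\by_1(g_v)\wedge\by_1(g_v')\neq0,
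\end{gathered}
\end{equation}
and we let $v$ belong to $(g_v,g'_v)$.

\begin{lemma}\label{TW}
Let $\fg$ be a finite $\F[G_\Sigma]$-module, split by a finite $p$-extension $K'/K$ that is Galois over $\Q$. Suppose that $\fg$ is generated by a vector $h$ fixed by $\gamma_0$. For every $n$ there is a set $Q'$ of primes $q\equiv1\pmod{p^n}$, of size bounded independently of $n$ and with $\Frob_q=\gamma_0$ on $K'$, which has the following property. If $\xi\in H^1(G_{\Sigma\cup\{v\}},\fg^*)$ and $\xi(\Frob_q)(h)=0$ for all $q\in Q'$, then $\xi$ vanishes on $G_{K'(\mu_{p^\infty})}$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ does not vanish on this group. Its values there form a $G$-stable set, so $\xi(g)(h)\neq0$ for some $g$ in the group. Then one of $\xi(\gamma_0)(h)$ and $\xi(g\gamma_0)(h)$ is non-zero. Choose $q$ by Chebotarev and repeat. The process stops after at most $\dim H^1(G_{\Sigma\cup\{v\}},\fg^*)$ steps.
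\end{proof}

Put $P^v=\Oo[[t_1,\dots,t_d,x,y,z,s,w]]$, graded as in section \ref{defs}, and $P=P^v/(z,s,w)$.

\begin{prop}\label{pres}
For every $n$ there is a set $Q$ of auxiliary primes $q\equiv1\pmod{p^n}$, of size $d$ bounded independently of $n$, and a graded surjection $P^v\to\mA^v_Q$, such that in $\mA_Q^v$
\begin{equation}\label{eqs}
\sM x+w\sH y=0,\qquad z\sB x+\sL y=0.
\end{equation}
Here $\sM,\sH,\sB,\sL$ are matrices over $P^v_0$, with $\sM$ of size $a\times a$ and $\sL$ of size $b\times b$. Moreover:
\begin{itemize}
\item[(i)] The entries of $\sM$ and $\sL$ are non-units. Among the $t_i$ there are $a^2+\binom b2$ variables that form a generic matrix $\bbm$ and a generic alternating matrix $\bl$. Modulo $p$, the linear parts of $\sM$ and $\sL$ in these variables are $\bbm$ and $\bl$.
\end{itemize}
If $ab\neq0$, the following also hold.
\begin{itemize}
\item[(ii)] The elements $\sH_{11}$, $\sB_{11}$ and $\partial\sL_{11}/\partial s$ are units.
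\item[(iii)] There are $A_{ij},C_{ij},\kappa_0\in P_0^v$, with $C_{11}$ a unit and all $A_{ij}$ non-units, such that
$$\varphi=\sum A_{ij}x_ix_j+\kappa_0w,\qquad u\equiv\frac{1-v}2+\sum C_{ij}x_iy_j\pmod{(z,s,w)}.$$
\item[(iv)] The images in $\F[[t]]$ of the $\sM_{ij}$, the $\sL_{ij}$ with $i<j$, and $A_{11}$ form part of a regular system of parameters.
\end{itemize}
\end{prop}
\begin{proof}
We take $Q$ to be a disjoint union $Q_1\cup Q_2\cup Q_3$, with $Q_3=\emptyset$ if $ab=0$. Let $Q_1$ be given by Lemma \ref{TW} for $\ad^0\ov V$ and $h_V$. The group $H^1(\Gal(K(\mu_{p^\infty})/\Q),\ad^0\ov V(1))$ vanishes, because the central element $\delta$ acts as $4$. So the dual Selmer group of $\ad^0\ov V$ at level $Q$ is zero. The Greenberg--Wiles formula gives $\dim\ft_V=\#Q=d$, and we obtain the surjection.

Apply Lemma \ref{rel} to $\xi=\bx_i'$ and to $\xi=\by_i$, and take the parts of weight $1$ and $-1$ respectively. A monomial of weight $1$ is divisible by some $x_j$ or some $wy_j$, and similarly in weight $-1$. This gives \eqref{eqs}. The linear parts of $\sM_{ij}$ and $\sL_{ij}$ are $\langle\cdot,\bx_j,\bx_i'\rangle$ and $\langle\cdot,\by_j,\by_i\rangle$.

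(i) By Lemma \ref{formula}, a prime that belongs to $(g,g')$ provides a tangent vector on which these linear parts are, up to a scalar,
$$h_V\bx_j(g)\wedge\bx_i'(g')-h_V\bx_j(g')\wedge\bx_i'(g),\qquad h_V\by_j(g)\wedge\by_i(g')-h_V\by_j(g')\wedge\by_i(g).$$
The form $h_V\alpha\wedge\beta$ is symmetric and non-zero, so the second matrix is alternating. By bilinearity and Lemma \ref{indep}, these pairs span the space of all pairs of a matrix and an alternating matrix. Fix $a^2+\binom b2$ pairs $(g,g')$ that give a basis, and let $Q_2$ contain one prime for each. A suitable choice of the $t_i$ then gives (i).

(ii) Apply Lemma \ref{formula} at $v$, with $h$ dual to $w$, $z$ and $s$ in turn. The three residues are non-zero multiples of the three wedge products in \eqref{choice}.

(iii) Work in $\mA_Q/\big((p,t)(x,y)+(x,y)^3\big)$. Record the entries of $\sigma(g)$ of odd weight, together with the difference between its four corner entries and $1\oplus\epsilon(g)$. The rule for multiplying these data involves the diagonal blocks only through $\ov\sigma$. The data vanish on inertia at $Q$, so they factor through $\Gal(K_2/\Q)$. We may therefore compute them at $\gamma_0[g_v,g_v']$ in place of $\Frob_v$. If $E(g)$ is the odd part of $\sigma(g)$, the commutator contributes the corners of $[E(g_v),E(g_v')]$ and no odd entries. By \eqref{choice} its upper right corner is zero, and its upper left corner is $\pm\sum(\bx_i(g_v)\wedge\by_j(g_v'))x_iy_j$. This gives (iii).

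(iv) It suffices to find $t\in\ft_V$ on which the linear parts of $\sM$ and $\sL$ vanish and that of $A_{11}$ does not.

We first construct a minimal block upper triangular $\ov r_1:G\to\GSp_4(\F)$ with diagonal $\ov\sigma$ and extension class $\bx_1$. The choice of its upper right corner is a lifting problem with kernel $\F(-1)$. At $\ell\mid N$ there is a minimal solution, since $\bx_1$ is an unramified class. At $p$, right exactness of $\mathrm{Ext}^1$ gives a short crystalline solution in $\GL_4$, and averaging its corner with that of its dual makes it symplectic. Lemma \ref{K2} now gives $\ov r_1$. We conjugate it so that $\ov r_1(H_0)$ is diagonal.

Together with $\bx_2,\dots,\bx_a$ and the $\by_j$, it defines a homomorphism $\ov r:G_\Sigma\to(\GL_2\ltimes\mathcal U)(\F)$. Here $\mathcal U$ is the product of a Heisenberg group and a vector group. The Lie algebra $\fg$ of $\SL_2\ltimes\mathcal U$ has a filtration with graded pieces
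$$\F(-1),\qquad\ov V(-1)^a\oplus\ov V^b,\qquad\ad^0\ov V.$$
It is generated by $h_V$. Indeed, $h_V$ generates the last piece. By Lemma \ref{indep}, the operators $g-1$ with $g\in G_K$ then generate the middle piece, and from it the first.

Let $Q_3$ be given by Lemma \ref{TW} for $\fg$, with $K'$ the splitting field of $\ov r$. By Poitou--Tate there is a class in $H^1(G_{\Sigma\cup Q_3},\fg)$ that is
\begin{itemize}
\item trivial at $\Sigma$;
\item at each $q\in Q_3$, the sum of an unramified class and a homomorphism to $\F h_V$;
\item at $v$, the unramified class that sends $\Frob_v$ to a generator of $\F(-1)$.
\end{itemize}
For the obstructions are the classes $\xi$ that survive in Lemma \ref{TW}. These are unramified at $v$, so they pair trivially with the prescribed class.

Let $t\in\ft_V$ be the image of this class. All the $\bx_j$ and $\by_j$ lift along $t$ as Selmer classes, so the linear parts of $\sM$ and $\sL$ vanish at $t$. We also obtain a block upper triangular deformation $r_1$ of $\ov r_1$ over $\F[\varepsilon]/\varepsilon^2$, of type $Q$. By \eqref{choice} we have $\ov r(\Frob_v)=\ov r(\gamma_0)$. So the homomorphism attached to $r_1$ by Lemma \ref{traces} sends $\varphi$ to a non-zero multiple of $\varepsilon$. It sends $y,z,s,w$ to $0$, and $x$ to $(1,0,\dots,0)$ modulo $\varepsilon$. By (iii), the linear part of $A_{11}$ is non-zero at $t$.
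\end{proof}

\subsection{Ramification at $v$}
Let $\zeta$ be a primitive $p$-th root of unity. The ring $\Oo'=\Oo[\zeta]$ has uniformizer $\varpi=(\zeta-\zeta^{-1})/2$. Put
$$\mA_Q^\zeta=(\mA_Q^v\otimes\Oo')/(s^2+zw-\varpi^2).$$
Over this ring $\Theta$ has characteristic polynomial $(T-\zeta)(T-\zeta^{-1})$. Hence $\Theta^p=1$, and $\Phi$ commutes with $\Theta$. In particular
\begin{equation}\label{comm}
uw=s\varphi\quad\text{in }\mA_Q^\zeta.
\end{equation}

\begin{lemma}\label{eis}
Suppose $ab\neq0$, and fix a sign. There is an integer $e$, independent of $Q$, such that $u-\kappa_0s$ is $\varpi^e$ times a unit in $B=\mA^\zeta_Q/(x,y,z,w,s\mp\varpi)$.
\end{lemma}
\begin{proof}
Let $\psi$ be the character of order $p$ and conductor $v$ with $\psi(\iota_v)=\zeta^{\pm1}$. Consider the classes in $H^1(G_{\{p,v\}},(\Oo'[1/p]/\Oo')(\psi^2\epsilon^{-1}))$ that are trivial at $p$. They form a finite group. This follows by duality from the finiteness of $K_2$ of rings of $S$-integers, together with \cite{Tate}. By Lemma \ref{K2} the $\varpi$-torsion of this group is one-dimensional and is detected at $\iota_v$. So the group is $\Oo'/\varpi^e$ for some $e\geq1$. A generator defines an upper triangular representation over $\Oo'/\varpi^e$ with diagonal $(\psi,\psi^{-1}\epsilon)$. We normalize its corner to be $0$ on $H_0$ and $1$ at $\iota_v$. Let $\kappa^*\in\Oo'$ lift its corner at $\Frob_v$.

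Over $\mA_Q^\zeta/(x,y,z,w^2,s\mp\varpi)$ the universal representation is $V\oplus\tau$, where $\tau$ is upper triangular with this same diagonal. So this ring is $B\oplus(B/\varpi^e)w$, and $\kappa_0\equiv\kappa^*\pmod{\varpi^eB}$. In $B$ the element $u$ is a constant $u^*\in\Oo'$. Thus
$$u-\kappa_0s\equiv u^*\mp\kappa^*\varpi\pmod{\varpi^{e+1}B}.$$
The right side is divisible by $\varpi^e$, by \eqref{comm}. Suppose that it were divisible by $\varpi^{e+1}$. Then the two matrices with corners $1$ and $\kappa^*$ would commute modulo $\varpi^{e+1}$, so the generator would lift locally at $v$. By Lemma \ref{K2} it would then lift to a global class modulo $\varpi^{e+1}$ that is trivial at $p$. This contradicts the definition of $e$.
\end{proof}

\section{Siegel modular forms}\label{forms}

We consider cusp forms of weight $k$ with trivial central character and coefficients in $\Oo$. The level is paramodular at $\ell\mid N$, and hyperspecial where nothing else is said. Let $\T$ be the $\Oo$-algebra generated by the Hecke operators at $\ell\nmid Np$ on forms of level $K(N)$, localized at the maximal ideal $\fm$ attached to $\ov\sigma$. Since $f$ has root number $-1$, its Saito-Kurokawa lift has level $K(N)$ \cite{Sch07}, and so $\T\neq0$.

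For $q\in Q$, let $\Delta_q$ be the maximal $p$-quotient of $\F_q^\times$, and put $\Delta_Q=\prod\Delta_q$. Let $\Delta_v$ be the quotient of $\F_v^\times$ of order $p$. Write $\mathsf a$ for the upper left $2\times2$ block of an element of $\GSp_4$, and $\nu$ for its multiplier. At $q\in Q$ we take as level the kernel of $\det\mathsf a/\nu$, viewed as a map from the Siegel parahoric to $\Delta_q$. Let $U_q$ be the operator attached to $\diag(q,q,1,1)$. We normalize it unitarily, using the square root of $q$ that is $1$ modulo $p$. Let $\mM_Q$ be the space of forms of this level, localized at $\fm$ and at the $U_q-2$.

Define $\mM_Q^v$ in the same way, with the following additions. The level at $v$ is the kernel of $\mathsf a_{11}/\mathsf a_{22}$, viewed as a map from the Iwahori subgroup to $\Delta_v$. We also localize at $U_v-2$. Finally put $\mM_Q^\zeta=\mM_Q^v\otimes_{\Oo[\Delta_v]}\Oo'$, where the generator of $\Delta_v$ given by $\iota_v$ acts on $\Oo'$ as $\zeta$.

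One of the two characters at each $q\in Q$ gives a map $\Oo[\Delta_Q]\to(\mA_Q^v)_0$. The quotient of $\mA_Q^v$ by the augmentation ideal is $\mA^v_\emptyset$.

\begin{prop}\label{aut}\leavevmode
\begin{itemize}
\item[(i)] The modules $\mM_Q$ and $\mM_Q^\zeta$ are free over $\Oo[\Delta_Q]$ and $\Oo'[\Delta_Q]$. Their coinvariants are $\mM_\emptyset$ and $\mM^\zeta_\emptyset$.
\item[(ii)] The rings $(\mA_Q)_0$ and $(\mA_Q^\zeta)_0$ act on them through surjections onto the Hecke algebras. These actions are compatible with $\Delta_Q$.
\item[(iii)] An eigenform in $\mM_Q$ is a Saito-Kurokawa lift or has irreducible Galois representation. Only the second case occurs in $\mM_Q^\zeta$.
\item[(iv)] There is a decomposition $\mM_Q^\zeta/\varpi=\mM_Q/p\oplus\mM^-$ of $(\mA_Q^v)_0$-modules. Multiplication by $u^2+\varphi\varphi'$ on $\mM^-$ factors through $\mM_Q/p$.
\end{itemize}
\end{prop}
\begin{proof}
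We use the following facts about a cuspidal $\pi$ of weight $k$; see \cite[Theorem 3.1]{We} and \cite{GT,Sch18}. It is of Saito-Kurokawa type, endoscopic, or of general type. It has a semisimple symplectic Galois representation $\sigma_\pi$, which is short crystalline at $p$ and compatible with the local Langlands correspondence at $\ell\neq p$. The compatibility includes monodromy unless $\pi$ is of Saito-Kurokawa type. If $\pi$ is of general type, then $\sigma_\pi$ is irreducible. If $\pi$ is endoscopic, then both of its $\GL_2$ constituents are square-integrable at some finite place, because $\pi_\infty$ is not generic.

Let $\pi$ contribute to $\mM_Q$ or $\mM_Q^v$. At $\ell\mid N$ it has a $K(\ell)$-fixed vector. So inertia acts unipotently, with monodromy of rank at most one \cite[Appendix A]{RS}. The Siegel Levi subgroup of $\mathrm{PGSp}_4$ is $\GL_1\times\PGL_2$, by $(\det\mathsf a/\nu,\mathsf a)$. For $q\in Q\cup\{v\}$, the Jacquet module of $\pi_q$ has a subquotient $\mu\otimes\pi'$ with $\mu(q)\equiv2$, and the Frobenius eigenvalues of $\pi'$ are $\equiv1$. The induction of $\mu\otimes\pi'$ is therefore irreducible. So it equals $\pi_q$, and its parameter is $\mu\oplus{\rm rec}(\pi')\oplus\mu^{-1}$. For $q\in Q$, the representation $\pi'$ is spherical and $\Delta_q$ acts through $\mu$. At $v$, the character $\mu$ is unramified, and the eigenvalues of inertia on the block are the character of $\Delta_v$ and its inverse.

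Thus $\sigma_\pi$ has the required type, and Lemma \ref{traces} gives (ii). The same local description shows that $\pi$ is not endoscopic. If $\pi$ is of Saito-Kurokawa type, its quadratic twisting character is residually trivial, hence trivial. Its block at $v$ is then unramified. This proves (iii).

For (i), shrink the level at $3$ to a normal subgroup that makes it neat. The index involves only the primes $2,3,5$, so taking invariants is exact. On a smooth projective toroidal compactification, with boundary $D$, the sheaf $\omega^k(-D)$ has no higher cohomology modulo $p$ for $k\geq4$ and $p\geq3$ \cite[Theorem 4.1]{LS}. Our coverings have group $\Delta_Q$ or $\Delta_Q\times\Delta_v$, and they remain \'etale over the boundary. Indeed, an inertia group there is a subquotient of the unipotent groups at primes other than $p$, and also a $p$-group. So the cohomology is a perfect complex over the group ring, concentrated in degree zero modulo $p$. It is therefore free, and its coinvariants are isomorphic to its invariants.

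It remains to compare the invariants with lower level. Let $q$ be auxiliary. Modulo $p$, the Iwahori--Hecke algebra at $q$ is $\F[\theta_1^{\pm1},\theta_2^{\pm1}]\rtimes W$, where $W$ is the Weyl group and $\theta_1=U_q$. As $p\nmid\#W$, the forms of parahoric level are the invariants of the corresponding subgroup of $W$. After localizing at $\fm$, the eigenvalues of $(\theta_1,\theta_2)$ lie in the orbit of $(2,1)$. The stabilizer of this point is generated by the reflection $r$ that inverts $\theta_2$. So the space at Iwahori level is induced from its generalized $(2,1)$-eigenspace $\mathcal N$. Projection identifies the $W$-invariants of the former with $\mathcal N^{r=1}$, which is the part of Siegel parahoric level where $U_q\equiv2$. Applying this at each $q\in Q$ completes (i).

At $q=v$ we have $\mathcal N=\mM_Q^\zeta/\varpi$ and $\mathcal N^{r=1}=\mM_Q/p$. Put $\mM^-=\mathcal N^{r=-1}$. The operator $\theta_2-\theta_2^{-1}$ maps each of these summands to the other. By local-global compatibility, its square acts as $({\rm tr}\,\Phi)^2-4\det\Phi=4(u^2+\varphi\varphi')$ modulo $p$. This proves (iv).
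\end{proof}

\section{A determinantal ring}\label{alg}

Let $a\geq1$ and let $b$ be odd. Give $x$ weight $1$ and $y$ weight $-1$, and put
$$\mathcal G=\big(\F[\bbm,\bl,x,y]/(\bbm x,\bl y)\big)_0.$$

\begin{prop}\label{CM}
The ring $\mathcal G$ is reduced, with two minimal primes $(x_iy_j)$ and $(\det\bbm)$. Both $\mathcal G$ and $\mathcal G/(\det\bbm)$ are Cohen--Macaulay of dimension $a^2+\binom b2$.
\end{prop}
\begin{proof}
The ring $\mathcal X=\F[\bbm,x]/(\bbm x,\det\bbm)$ defines a variety of complexes. It is a Cohen--Macaulay domain of dimension $a^2$ \cite{DS}. The ring $\mathcal Y=\F[\bl,y]/(\bl y)$ is $\F[y]$ if $b=1$. Otherwise it is the symmetric algebra of the generic Pfaffian ideal of height three, which is a Cohen--Macaulay domain \cite{Hun,HSV}. Its dimension is $\binom b2+1$. These facts hold over every field. So $C=\mathcal X\otimes\mathcal Y$ is a Cohen--Macaulay domain, and $C_0=\mathcal G/(\det\bbm)$ is a domain of dimension $\dim C-1$.

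Grade $\mathcal X$ by the degree in $x$. Over the fraction field of $\mathcal X_0$ it becomes a polynomial ring in one variable. Its canonical module is torsion-free, and so lives in positive degrees. Hence the local cohomology of $\mathcal X$ at its homogeneous maximal ideal lives in negative degrees. The same holds for $\mathcal Y$.

Put $I_1=(\bbm,\bl,x)$ and $I_2=(\bbm,\bl,y)$. By the K\"unneth formula, $H^*_{I_1}(C)$ has negative weights and $H^*_{I_2}(C)$ has positive weights. The homogeneous maximal ideal $\fm_0$ of $C_0$ generates an ideal with radical $I_1\cap I_2$. The Mayer--Vietoris sequence therefore embeds $H^i_{\fm_0}(C_0)$ in $H^{i+1}_{I_1+I_2}(C)$, which is zero for $i<\dim C-1$. So $C_0$ is Cohen--Macaulay.

Finally, $\det\bbm$ kills every $x_iy_j$. We get an exact sequence
$$0\to\F[\bbm,\bl]\xrightarrow{\det\bbm}\mathcal G\to C_0\to0$$
and an embedding $\mathcal G\subset\F[\bbm,\bl]\times C_0$. The remaining claims follow.
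\end{proof}

\section{Patching}\label{patch}

Take sets $Q_n$ as in Proposition \ref{pres}. After passing to a subsequence they have the same size $d$. Let $\Oo_\infty=\Oo[[\Z_p^d]]$, with augmentation ideal $\fa$, and choose surjections $\Z_p^d\to\Delta_{Q_n}$. We apply the usual diagonal argument of Taylor and Wiles. It lets us assume that the presentations, the power series of Proposition \ref{pres}, and the modules and maps of Proposition \ref{aut} all stabilize modulo every open ideal.

In the limit we obtain graded quotients $\mA_\infty$ of $P$ and $\mA^\zeta_\infty$ of $P^v\otimes\Oo'$. The ring $R_\infty=(\mA_\infty)_0$ is an $\Oo_\infty$-algebra with $R_\infty/\fa=R$. There is an $R_\infty$-module $\mM_\infty$, finite free over $\Oo_\infty$, with $\mM_\infty/\fa=\mM_\emptyset$. There is likewise an $(\mA_\infty^\zeta)_0$-module $\mM_\infty^\zeta$, finite free over $\Oo_\infty\otimes\Oo'$. Every component of the support of either module has dimension $d+1$. Proposition \ref{pres}, equation \eqref{comm}, Lemma \ref{eis} and Proposition \ref{aut}(iv) remain true in the limit.

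At an eigenform in $\mM^\zeta_{Q_n}$ the vector $(x,y)$ is non-zero, by Proposition \ref{aut}(iii). The Hecke algebras are reduced, so \eqref{eqs} shows that
\begin{equation}\label{D}
\mathcal D=\det\begin{pmatrix}\sM&w\sH\\ z\sB&\sL\end{pmatrix}\quad\text{annihilates }\mM_\infty^\zeta.
\end{equation}
Let $J_\infty=(x_iy_j)\subset R_\infty$.

\begin{lemma}\label{SK}
We have $R_\infty/J_\infty=\Oo[[t]]$, and its spectrum lies in the support of $\mM_\infty$. Moreover $\det\sL=0$ in $\F[[t]]$, and $b$ is odd.
\end{lemma}
\begin{proof}
The lift of $f$ gives a point of the support. By \eqref{kato} and Nakayama's lemma, $(\mA_\infty)_1$ vanishes at this point, and hence so does $J_\infty$. A component of the support through this point thus lies in $\Spec R_\infty/J_\infty\subset\Spec\Oo[[t]]$. It has dimension $d+1$, which proves the first claim.

By \eqref{D} and Proposition \ref{aut}(iv), $\mathcal D$ kills $\mM_\infty/p$. So $\det\sM\det\sL=0$ in $\F[[t]]$. Proposition \ref{pres}(i) gives $\det\sM\neq0$ there. Hence $\det\sL=0$, so $\det\bl=0$, and $b$ is odd.
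\end{proof}

\begin{prop}\label{force}
If $a>0$, the support of $\mM_\infty$ is strictly larger than $\Spec\Oo[[t]]$.
\end{prop}
\begin{proof}
Suppose that it is not.

\emph{Step 1: reduction to two equations.} By Proposition \ref{pres}(i) and (iv) there is a non-constant map $\F[[t]]\to\F[[\lambda]]$ under which
$$\sM\mapsto\lambda\diag(0,1,\dots,1),\qquad \sL\mapsto\lambda\begin{pmatrix}0&0\\0&\mathsf J\end{pmatrix}+O(\lambda^2),\qquad A_{11}\mapsto0.$$
Here $\mathsf J$ is an invertible alternating matrix of size $b-1$. (If $a=b=1$, we use the constant map instead.) Let $\fq$ be the prime of $P_0^v\otimes\Oo'$ that is the kernel of the composite map to $\F[[\lambda]]$. We localize all weight spaces at $\fq$.

Delete the rows and columns of $x_1$ and $y_1$ from the matrix in \eqref{D}. The remaining minor is a unit at $\fq$. So we can solve for the other variables:
$$x_i=c_ix_1+c'_iwy_1,\qquad y_j=d_jy_1+d_j'zx_1,$$
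with coefficients of weight zero. For $i,j>1$, the images of $c_i$ and $d_j$ in $\F((\lambda))$ are $0$ and $O(\lambda)$. The Schur complement gives
$$mx_1+Hwy_1=0,\qquad Bzx_1+ly_1=0,$$
and $\mathcal D$ is a unit times $ml-HBzw$. The images of $H$, $B$ and $\partial l/\partial s$ agree modulo $\lambda$ with those of $\sH_{11}$, $\sB_{11}$ and $\partial\sL_{11}/\partial s$. So these three elements are units. Modulo $x,y,z,w$ we can therefore write $l=l_0(t)+sl_1$, where $l_1$ is a unit and $l_0$ is defined over $\Oo$. By Lemma \ref{SK}, $p$ divides $l_0$. As $p\in\varpi^2\Oo'$, it follows that
\begin{equation}\label{l}
l\in\fq,\qquad l\equiv\varpi\cdot\text{unit}\pmod{(x,y,z,w,s\mp\varpi)}.
\end{equation}

Put $\alpha=x_1y_1$, $\beta=wy_1^2$, $\beta'=zx_1^2$ and $\eta=zw$. These generate the weight zero part of the ideal $(x,y,z,w)$. Substituting in Proposition \ref{pres}(iii) gives
$$\varphi=Ax_1^2+\kappa w,\qquad u\equiv\text{unit}\cdot\alpha\pmod{(p,s,\beta,\beta',\eta)},$$
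where $A=\sum A_{ij}c_ic_j$ and $\kappa\equiv\kappa_0\pmod{(\alpha,\beta)}$. In $\F[[t]]_\fq$ we have $m\equiv\sM_{11}$ and $A\equiv A_{11}$ modulo the $\sM_{i1}$ with $i>1$. Hence $m,A$ are part of a regular system of parameters of that ring.

Let $S$ be the localization at $\fq$ of the image of $(\mA_\infty^\zeta)_0$ in ${\rm End}(\mM_\infty^\zeta)$. It is non-zero by Lemma \ref{SK} and Proposition \ref{aut}(iv). It is catenary and equidimensional, of dimension $\dim\F[[t]]_\fq+1$. The two equations above, together with \eqref{D} and \eqref{comm}, give the following identities in $S$:
\begin{gather}
m\alpha+H\beta=0,\qquad B\beta'+l\alpha=0,\qquad ml=HB\eta,\qquad s^2+\eta=\varpi^2,\label{I}\\
(u-\kappa s)\beta=sA\alpha^2,\qquad (u-\kappa s)\eta=sA\beta'.\label{II}
\end{gather}

\emph{Step 2: the ideal $(\varpi,m,A)$ has height three.} Let $\fp$ be a prime of $S$ that contains it. By \eqref{I} it contains $\beta$, $\eta$ and $s$. Since $\beta'=-l\alpha/B$ and $l$ is a non-unit, $u$ is a unit times $\alpha$ modulo $\fp$. The element $\varphi'$ is a combination of $y_1^2$ and $z$, so $\varphi\varphi'\in(A,\beta,\eta)\subset\fp$.

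If $\alpha\notin\fp$, then $u^2+\varphi\varphi'\notin\fp$. Proposition \ref{aut}(iv) would then put $\fp$ in the support of $\mM_\infty$. But $\alpha$ vanishes on that support, by our supposition. So $\fp$ contains $\alpha$, and hence $\beta'$. It is therefore a prime of $\F[[t]]_\fq/(m,A)$, which has dimension $\dim S-3$.

\emph{Step 3: the contradiction.} Let $\fp$ be a prime of $S$ that is minimal over $(m,A)$. By Step 2 it has height two and does not contain $\varpi$. By \eqref{I} it contains $\beta$, $\eta$ and one of $s\mp\varpi$. In particular $s$ is a unit in $S_\fp$.

Suppose that $\alpha\notin\fp$. We have $\beta\in(m)$ by \eqref{I}, so the first identity in \eqref{II} gives $A\in mS_\fp$.

Suppose instead that $\alpha\in\fp$, so that $\beta'\in\fp$ as well. By Lemma \ref{eis} and \eqref{l}, both $u-\kappa s$ and $l$ are units in $S_\fp$. The second identity in \eqref{II} gives $\eta\in AS_\fp$, and then $ml=HB\eta$ gives $m\in AS_\fp$.

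In either case $\fp$ is minimal over a principal ideal. It cannot have height two.
\end{proof}

From now on we set $z=s=w=0$ in $\sM$ and $\sL$. If $b=1$, we replace $\sL$ by $0$.

\begin{thm}\label{Rinf}
We have $R_\infty=\big(P/(\sM x,\sL y)\big)_0$, and this ring acts faithfully on $\mM_\infty$. Both $R_\infty$ and $R_\infty/(\det\sM)$ are finite free over $\Oo_\infty$. If $a>0$, the latter ring is a domain.
\end{thm}
\begin{proof}
For $a=0$ this follows from Lemma \ref{SK}, so let $a>0$. Filter $P_0$ by giving the entries of $\bbm$ and $\bl$ degree $1$, and giving $p$, the other $t_i$ and the $x_iy_j$ degree $2$. Let $\mathcal G'$ be the polynomial ring over $\mathcal G$ on $p$ and the other $t_i$. It has dimension $d+1$. Let $\T_\infty$ be the image of $R_\infty$ in ${\rm End}(\mM_\infty)$. By Proposition \ref{pres}(i) there are surjections
$$\mathcal G'\to\gr\big(P/(\sM x,\sL y)\big)_0\to\gr R_\infty\to\gr\T_\infty\to\gr\Oo[[t]].$$
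By Proposition \ref{force}, the kernel of $\T_\infty\to\Oo[[t]]$ has dimension $d+1$. Hence so does the kernel of the last arrow. That kernel is generated by the $x_iy_j$, and so is killed by $\det\bbm$. Therefore $\Spec\gr\T_\infty$ contains both components of $\Spec\mathcal G'$. Since $\mathcal G'$ is reduced, the first three arrows are isomorphisms. This proves the first sentence.

The element $\det\sM$ kills $J_\infty$, so the ideal it generates is $\det\sM\cdot\Oo[[t]]$. It follows that $\gr(R_\infty/(\det\sM))=\mathcal G'/(\det\bbm)$. By Proposition \ref{CM}, both $R_\infty$ and $R_\infty/(\det\sM)$ are Cohen--Macaulay of dimension $d+1$, and the second is a domain. By faithfulness they are finite over the regular ring $\Oo_\infty$. Hence they are free.
\end{proof}

\section{Modularity theorem}\label{mod}

\begin{thm}\label{main}
Let $k\geq4$, and let $f\in S_{2k-2}(\Gamma_0(N))$ be a newform of square-free level and root number $-1$. Let $p>2k-2$ be prime to $N$. Suppose that the residual representation $\rho$ of $f$ is ramified at every $\ell\mid N$ and that its image contains $\SL_2(\F_p)$. Then the map $R\to\T$ is an isomorphism.

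Consequently, for every coefficient ring $A$ and every minimal $\sigma:G\to\GSp_4(A)$, there is a unique homomorphism of $\Oo$-algebras $\T\to A$ that takes the Hecke polynomial at $\ell$ to the characteristic polynomial of $\sigma(k-2)(\Frob_\ell)$ for all $\ell\nmid Np$.
\end{thm}
\begin{proof}
By Theorem \ref{Rinf}, $R$ is finite flat over $\Oo$, and every prime of $R$ lies in the support of $\mM_\emptyset$. Let $\fp$ be a prime of $R[1/p]$. We claim that $(R_\infty)_\fp$, which has dimension $d$, is regular.

Suppose that $J\subset\fp$. Then $\fp$ belongs to an eigenform with reducible Galois representation, which is a Saito-Kurokawa lift. By \eqref{kato} we get $(R_\infty)_\fp=\Oo[[t]]_\fp$.

Otherwise choose $i_0,j_0$ such that $\alpha=x_{i_0}y_{j_0}$ has the least valuation at $\fp$ among the $x_iy_j$. The tangent space of $P_0[1/p]$ at $\fp$ has dimension $d+a+b-1$. Consider the $a+b-1$ equations
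$$(\sM x)_iy_{j_0}\quad(1\leq i\leq a),\qquad(\sL y)_jx_{i_0}\quad(j\neq j_0).$$
Differentiate them with respect to the variables $\bbm_{ii_0}$ and $\bl_{jj_0}$. By Proposition \ref{pres}(i), the value of the Jacobian matrix at $\fp$ is $\alpha$ times an integral matrix congruent to the identity. So the tangent space of $R_\infty[1/p]$ at $\fp$ has dimension at most $d$. This proves the claim.

The module $(\mM_\infty)_\fp$ is non-zero and maximal Cohen--Macaulay, hence free. Thus $(\mM_\emptyset)_\fp$ is non-zero and free over $R_\fp$. So $R[1/p]$ acts faithfully on $\mM_\emptyset[1/p]$. As $R$ is flat over $\Oo$, the surjection $R\to\T$ is injective. The last assertion is Lemma \ref{traces}.
\end{proof}

\begin{cor}\label{FM}
Keep these assumptions. Let $r:G_\Sigma\to\GSp_4(\ov\Q_p)$ be continuous and irreducible, with multiplier $\epsilon^{2k-3}$ and
$$\ov r^{\rm ss}\cong\chi^{k-2}\oplus\rho\oplus\chi^{k-1}.$$
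Suppose that $r$ is crystalline at $p$ with weights $0,k-2,k-1,2k-3$, and that inertia at each $\ell\mid N$ acts by transvections. Then $r$ is attached to a non-lift eigenform in $S_k(K(N))$.
\end{cor}
\begin{proof}
A conjugate of $r(2-k)$ takes values in $\GSp_4$ of the integers of a finite extension of $\Q_p$. It is minimal, so Theorem \ref{main} applies.
\end{proof}

The ring $\Lambda=\Oo[[t]]/\fa$ is finite over $\Oo$. So $\fa$ is generated by a regular sequence on $\Oo[[t]]$, and $\Lambda$ is flat over $\Oo$. It follows that $J\subset\T$ is the annihilator of the Saito-Kurokawa lifts. Recall that $\T^{\rm ns}$ is the quotient of $\T$ that acts faithfully on the non-lifts.

\begin{thm}\label{structure}
Under the assumptions of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(i)] We have $J/J^2\cong X\otimes_\Lambda Y$. In particular, the minimal number of generators of $J$ is $ab$.
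\item[(ii)] We have $\T^{\rm ns}/J\T^{\rm ns}\cong\Lambda/\Fitt_\Lambda(X)$. The lift of $f$ is congruent to a non-lift in $S_k(K(N))$ if and only if $a>0$. There are at least $ab$ congruent non-lift systems of eigenvalues.
\item[(iii)] The ring $\T$ is a complete intersection if and only if $a=0$ or $b=1$.
\end{itemize}
\end{thm}
\begin{proof}
If $a=0$, then $\T=\Lambda$ and everything is clear. Let $a>0$.

(i) Let $X'$ and $Y'$ be the $\Oo[[t]]$-modules with generators $x_i$ and $y_j$, and with relations $\sM x=0$ and $\sL y=0$. Theorem \ref{Rinf} gives $J_\infty/J_\infty^2=X'\otimes Y'$. As $\fa$ is generated by a regular sequence on $\Oo[[t]]$, we have $J/J^2=(J_\infty/J_\infty^2)/\fa$. So the composite of the surjections $(X'\otimes Y')/\fa\to X\otimes Y\to J/J^2$ is bijective.

(ii) Put $X_\infty=(\mA_\infty)_1\otimes_{R_\infty}\Oo[[t]]$. It is a quotient of $X'$, and $X_\infty/\fa=X$. The initial form of $\det\sM$ is irreducible. So $\Oo[[t]]/(\det\sM)$ is a domain, over which the Cohen--Macaulay module $X'$ is torsion-free of rank one. The ideal $J_\infty$ is a faithful module over the domain $R_\infty/(\det\sM)$. Hence $J_\infty/J_\infty^2$ is supported on all of $\Spec\Oo[[t]]/(\det\sM)$, and therefore so is $X_\infty$. It follows that $X_\infty=X'$, and that $\Fitt_\Lambda(X)=(\det\sM)$.

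The element $\det\sM$ vanishes at every non-lift. By \eqref{kato} it vanishes at no lift. Since $\T/(\det\sM)$ is flat over $\Oo$, it equals $\T^{\rm ns}$. This gives the isomorphism. The number of non-lift systems of eigenvalues is the $\Oo$-rank of $J$, which is at least $ab$ by (i). This is positive, as $b$ is odd.

(iii) The ring $\T$ is a complete intersection exactly when $R_\infty$ is. Write $R_\infty$ as a quotient of $\Oo[[t,T_{ij}]]$, with $T_{ij}\mapsto x_iy_j$. The kernel has height $ab$ and lies in the square of the maximal ideal. If $b=1$, it is generated by the $a$ entries of $\sM T$. If $b\geq3$, it contains the entries of $\sM T$ and of $\sL\,{}^tT$. Their quadratic parts span a space of dimension greater than $ab$, so the kernel needs more than $ab$ generators.
\end{proof}

\end{document}
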